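\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{algorithm}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title{An Elementary Proof of Exact Redatuming for the Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Hoop, Kepley and Oksanen showed that the Neumann-to-Dirichlet map of the
wave equation on a part $\Gamma$ of the boundary, together with the metric
near $\Gamma$, determines constructively what would be measured with sources
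and receivers inside the known region. We give a short, self-contained proof.
A single Green's formula, for boundary sources that are even in time,
expresses the matrix of the interior propagator as an integral of the data.
The formula is linear in the data and holds on the longest possible time
interval. Completeness of the underlying basis is a unique continuation
statement, for which earlier proofs quote Tataru's theorem. We deduce it from
a Carleman estimate for the Laplacian, proved by integration by parts.
\end{abstract}

\noindent\textbf{Key words.} redatuming, wave equation, Boundary Control
method, unique continuation

\noindent\textbf{AMS subject classifications.} 35R30, 35L05, 35B60

\section{Introduction}

Let $M$ be a smooth manifold with boundary, $g$ a Riemannian metric on $M$,
and $\Gamma\subset\p M$ an open set. Write $\nu$ for the outward unit normal.
A boundary source $f$ supported in $\R\times\Gamma$ and an interior source $F$
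generate the waves $u^f$ and $w^F$ defined by
\begin{equation}\label{eq:forward}
\begin{aligned}
(\p_t^2-\Delta_g)u^f&=0, &\qquad \p_\nu u^f|_{\R\times\p M}&=f,\\
(\p_t^2-\Delta_g)w^F&=F, &\qquad \p_\nu w^F|_{\R\times\p M}&=0,
\end{aligned}
\end{equation}
each wave being zero before its source is switched on. The measured data form
the Neumann-to-Dirichlet map
\[
\Lambda_\Gamma^{2T}f=u^f|_{(0,2T)\times\Gamma},\qquad
f\in C_0^\infty((0,2T)\times\Gamma).
\]
In addition, $g$ is known and smooth in
$M(\Gamma,r)=\{x\in M: d(x,\Gamma)\le r\}$. Elsewhere we ask only that $g$ be
Borel measurable and locally comparable to a smooth metric, so jumps are
allowed. Redatuming, in the formulation of de Hoop, Kepley and Oksanen
\cite{HKO}, is the following problem.
\begin{itemize}
\item[(P)] \emph{From $\Lambda_\Gamma^{2T}$ and $g|_{M(\Gamma,r)}$, construct
the map $\cL$ that sends an interior source $F$ in
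$[0,T/2]\times M(\Gamma,r)$ to the restriction of $w^F$ to the same set.}
\end{itemize}
Their main result solves (P), and along the way constructs the map
$L:f\mapsto u^f|_{[0,T]\times M(\Gamma,r)}$. They use controls on
$[T/2-r,T/2]$ for $\cL$ and on $[T-r,T]$ for $L$, so the standing assumptions
are $r\le T/2$ and $r\le T$, respectively. Both constructions are contained in
the following statement.

\begin{theorem}\label{thm:main}
Let $0<r\le T$. From $\Lambda_\Gamma^{2T}$ and $g|_{M(\Gamma,r)}$ one can
construct
\begin{enumerate}
\item[(i)] $u^f$ on $[0,2T-r]\times M(\Gamma,r)$, for every
$f\in C_0^\infty((0,2T)\times\Gamma)$;
\item[(ii)] $w^F$ on $[0,2T-2r]\times M(\Gamma,r)$, for every
$F\in L^2([0,2T-2r]\times M(\Gamma,r))$.
\end{enumerate}
The constructions are given by \eqref{eq:receivers} and
\eqref{eq:matrix}--\eqref{eq:sources}. They are linear in
$\Lambda_\Gamma^{2T}$.
\end{theorem}

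In particular, (P) is solved for $r\le 3T/4$. Section~\ref{sec:example} shows
that neither time interval can be lengthened.

The continuation of boundary data into a known region goes back to Belishev's
Boundary Control method \cite{B87,B97}, and it is a step in uniqueness proofs
such as \cite{IKL,KKL,KOP}. The usual scheme moves the receivers, transposes,
and moves the receivers again. In \cite{HKO}, which builds on \cite{BKLS},
this takes two identities of Blagove\v{s}\v{c}enski\u{\i} type, two families
of regularized control problems, a transposition lemma, and the trace
regularity theory of \cite{LT}. All of these works also rely on Tataru's
unique continuation theorem \cite{T}, which is their deepest ingredient.

We simplify both the scheme and that ingredient. The scheme is replaced by the
observation that, for a source $h$ that is even in time, $u^h(t)-u^h(-t)$ is a
free wave. Its boundary values are measured, and its initial data can be
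computed in the known region. Green's formula then gives $\cL$ directly,
without passing through $L$. Parity in time and orthonormal bases of waves are
familiar in the Boundary Control method \cite{B97}, and related cosine
identities underlie the reduced order models of \cite{DMTZ}. Our even sources
play a role similar to that of the focusing functions in Marchenko redatuming
\cite{W}.

We do not quote Tataru's theorem, but prove the case that is needed. Robbiano
\cite{R} turned the wave equation into an elliptic equation by a Gaussian
transform in time. His argument, and its refinement by H\"ormander \cite{H92},
fall short of the optimal time. Tataru reached it through a Carleman estimate
with a nonlocal weight; see \cite{LL} for a modern exposition. We combine the
two ideas. For phases of the form $\psi(x)-t^2/2$, Tataru's nonlocal weight
becomes an ordinary weight for Robbiano's elliptic operator, and such phases
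already give the optimal time when used on thin spherical shells. No
pseudodifferential calculus is involved. The ingredients are due to these
authors, but we have not found this arrangement of them in the literature.

Section~\ref{sec:uc} proves unique continuation, and Section~\ref{sec:red}
proves Theorem~\ref{thm:main}. The only analytic tools taken for granted are
the spectral theorem, Sobolev trace theorems, interior elliptic regularity and
finite speed of propagation. A reader who prefers to cite Tataru's theorem for
Proposition~\ref{prop:uc} needs only Section~\ref{sec:red}. As a by-product,
Section~\ref{sec:holder} recovers the H\"older estimate of \cite{HKO}. We do
not revisit the counterexamples to stability or the computations in that
paper.

\section{Unique continuation from a time window}\label{sec:uc}

All functions are real valued. We write $D^2$ for the Hessian,
$\Box=\p_t^2-\Delta_g$, and $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner
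product and norm of $L^2$. Positive constants $c$ and $C$ never depend on the
large parameter $\mu$.

\subsection{A Carleman estimate}

The following estimate is classical, see \cite[Chap.~VIII]{H63}. Only the
Riemannian case is needed for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:carleman}
Let $G$ be a smooth Riemannian or Lorentzian metric on a manifold $X$ without
boundary. Take $\nabla$, $D^2$, $\Delta_G$, dot products and integrals with
respect to $G$. Suppose that $\varphi\in C^\infty(X)$ and $\lambda\in\R$
satisfy
\begin{equation}\label{eq:convex}
D^2\varphi+\lambda G>0,\qquad
D^2\varphi(\nabla\varphi,\nabla\varphi)>\lambda\,\nabla\varphi\cdot\nabla\varphi
\end{equation}
on a compact set $Q$. Then, for all large $\mu$ and all $v\in H^2(X)$
supported in $Q$,
\[
\|e^{\mu\varphi}v\|_{H^1}+\mu\|e^{\mu\varphi}v\|\le\|e^{\mu\varphi}\Delta_Gv\|.
\]
\end{lemma}

\begin{proof}
After enlarging $Q$ slightly, we may assume by density that $v$ is smooth. Put
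$w=e^{\mu\varphi}v$. Then $e^{\mu\varphi}\Delta_Gv=P_+w-\mu P_-w$, where
\[
P_+=\Delta_G+\mu^2\,\nabla\varphi\cdot\nabla\varphi,\qquad
P_-=2\nabla\varphi\cdot\nabla+\Delta_G\varphi .
\]
We integrate by parts, using $wP_-w=\operatorname{div}(w^2\nabla\varphi)$ and
\[
\nabla w\cdot\nabla(2\nabla\varphi\cdot\nabla w)
=2D^2\varphi(\nabla w,\nabla w)+\nabla\varphi\cdot\nabla(\nabla w\cdot\nabla w).
\]
The result is
\[
-\ip{P_+w}{P_-w}=\int_X 2D^2\varphi(\nabla w,\nabla w)
+2\mu^2D^2\varphi(\nabla\varphi,\nabla\varphi)\,w^2
-\tfrac12(\Delta_G^2\varphi)\,w^2 .
\]
By \eqref{eq:convex}, this is at least
$2\lambda\ip{P_+w}{w}+c\|w\|_{H^1}^2+(c\mu^2-C)\|w\|^2$. Since
$\|P_+w\|^2+4\mu\lambda\ip{P_+w}{w}\ge-4\mu^2\lambda^2\|w\|^2$, we conclude
that
\[
\|e^{\mu\varphi}\Delta_Gv\|^2\ge\|P_+w\|^2-2\mu\ip{P_+w}{P_-w}
\ge 2c\mu\|w\|_{H^1}^2+(2c\mu^3-C\mu^2)\|w\|^2.\qedhere
\]
\end{proof}

\subsection{Unique continuation in the optimal time}

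In this subsection $(N,g)$ is a smooth Riemannian manifold without boundary,
not necessarily complete. The last step of the next proof is Phragm\'en's
device for inverting a Laplace transform, see \cite{M}.

\begin{lemma}\label{lem:support}
Let $U\in C_0^\infty(\R\times N)$ be even in $t$, and let $N_0$ be the
projection of $\supp U$ to $N$. Suppose that $\psi\in C^\infty(N)$ satisfies
\begin{equation}\label{eq:psi}
D^2\psi\ge-g,\qquad D^2\psi(\nabla\psi,\nabla\psi)>|\nabla\psi|^2
\qquad\text{on }N_0,
\end{equation}
and put $\Psi(t,x)=\psi(x)-t^2/2$. If $\Box U=0$ in $\{\Psi>0\}$, then $U=0$
in $\{\Psi>0\}$.
\end{lemma}

\begin{proof}
Suppose that $m=\max_{\supp U}\Psi>0$. After subtracting $m$ from $\psi$, we
have
\begin{equation}\label{eq:max}
\max_{\supp U}\Psi=0,\qquad \Psi\le-m\ \text{ on }\supp\Box U .
\end{equation}
Equip $\R_s\times N$ with the metric $G=ds^2+g$, and define
\[
v(s,x)=\int_\R e^{-\mu(t-is)^2/2}\,U(t,x)\,dt .
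\]
This is real because $U$ is even. The kernel is harmonic in $(s,t)$, so
$\Delta_Gv$ is the same transform of $-\Box U$.

Let $\varphi=\psi(x)-(1+\epsilon)s^2/2$ and $\lambda=1+2\epsilon$. For small
$\epsilon>0$, conditions \eqref{eq:convex} hold on $\{0\}\times N_0$ by
\eqref{eq:psi}. Hence they hold on $Q=[-2s_0,2s_0]\times N_0$ for some
$s_0>0$. Since
$e^{\mu\varphi}|e^{-\mu(t-is)^2/2}|=e^{\mu\Psi-\mu\epsilon s^2/2}$, it follows
from \eqref{eq:max} that on $Q$, for $\mu\ge1$,
\[
e^{\mu\varphi}(|v|+|\p_sv|)\le C\mu\,e^{-\mu\epsilon s^2/2},\qquad
e^{\mu\varphi}|\Delta_Gv|\le Ce^{-\mu m}.
\]
Choose $\chi\in C_0^\infty(-2s_0,2s_0)$ with $\chi=1$ on $[-s_0,s_0]$, and
apply Lemma~\ref{lem:carleman} to $\chi(s)v$. This gives
$\|e^{\mu\varphi}\chi v\|_{H^1}\le C\mu(e^{-\mu m}+e^{-\mu\epsilon s_0^2/2})$.
Taking the trace at $s=0$, we find $c>0$ such that
\begin{equation}\label{eq:laplace}
\Big\|\int_\R e^{\mu\Psi}U\,dt\Big\|_{L^2(N)}\le Ce^{-c\mu}
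\qquad\text{for all large }\mu .
\end{equation}

For $a<c$, expand
\[
\int_\R\big(1-\exp(-e^{\mu(\Psi+a)})\big)U\,dt
=\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}\,e^{k\mu a}\int_\R e^{k\mu\Psi}U\,dt .
\]
As $\mu\to\infty$, the right side tends to zero in $L^2(N)$ by
\eqref{eq:laplace}. The left side tends to the integral of $U(\cdot,x)$ over
$\{t:t^2/2<\psi(x)+a\}$, by dominated convergence. That integral is continuous
in $x$, so it vanishes for every $x$ and every $a<c$. In other words,
$\int_{-b}^bU(t,x)\,dt=0$ whenever $b^2/2<\psi(x)+c$. Differentiating in $b$
and using evenness, we get $U=0$ in $\{\Psi>-c\}$. This contradicts
\eqref{eq:max}.
\end{proof}

\begin{proposition}[Tataru]\label{prop:uc}
Let $u\in C^\infty((-a,a)\times N)$ satisfy $\Box u=0$, and suppose that $u=0$
on $(-a,a)\times\omega$ for an open set $\omega\subset N$. Then $u(0,x)=0$
whenever $d(x,\omega)<a$.
\end{proposition}

\begin{proof}
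Fix $x_0\in N$, and write $\rho=d(\cdot,x_0)$ and $B_R=\{\rho<R\}$. Let
$0<R_1<R_2$ be smaller than the injectivity radius at $x_0$. Let $K>1$, and
take $\delta>0$ so small that $K^2\delta|D^2\rho|\le1$ on
$\{R_1\le\rho\le R_2\}$. We claim that, for $R_1\le R\le R_2-\delta$ and
$b\le a$,
\begin{equation}\label{eq:step}
u=0\text{ on }\{|t|<b\}\times B_R
\quad\Longrightarrow\quad
u=0\text{ on }\{|t|<b-K\delta\}\times B_{R+\delta}.
\end{equation}

After translating in time and passing to the even part, we may assume that $u$
is even and vanishes on $\{|t|<K\delta\}\times B_R$, and we must show that
$u(0,\cdot)=0$ on $B_{R+\delta}$. For $\epsilon>0$ put
\[
\psi=\tfrac12K^2(R+\delta-\rho)^2-2\epsilon,\qquad\text{so that}\qquad
D^2\psi=K^2\,d\rho\otimes d\rho-K^2(R+\delta-\rho)D^2\rho .
\]
Since $|\nabla\rho|=1$ and $D^2\rho(\nabla\rho,\nabla\rho)=0$, conditions
\eqref{eq:psi} hold for $R\le\rho<R+\delta$. Let $\zeta$ be smooth, with
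$\zeta=0$ on $(-\infty,-\epsilon]$ and $\zeta=1$ on $[0,\infty)$. Set
$U=\zeta(\Psi)u$ in the shell $R\le\rho\le R+\delta$, and $U=0$ elsewhere.

Within the shell, the compact set $\{\Psi\ge-\epsilon\}$ lies in
$\{|t|<K\delta,\ \rho<R+\delta\}$. Also, $U$ is smooth across $\rho=R$,
because $u$ vanishes on the inner side. Thus $U$ is smooth, even and compactly
supported, and $\Box U=0$ in $\{\Psi>0\}$. Lemma~\ref{lem:support}, applied in
a punctured ball about $x_0$, shows that $u(0,x)=0$ at the points of the shell
where $\psi(x)>0$. Letting $\epsilon\to0$ proves \eqref{eq:step}.

Now iterate \eqref{eq:step} from $R_1$ to $R_2$ in equal steps, and then let
$K\to1$. As $R_1$ may be arbitrarily small, we obtain the following: if $u$
vanishes for $|t|<b$ in some neighborhood of $x_0$, then it vanishes for
$|t|<b-R_2$ in $B_{R_2}$. Finally, join $\omega$ to $x$ by a curve of length
less than $a$. Cut it into finitely many arcs, each shorter than the infimum
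of the injectivity radius along the curve. Apply the last statement at the
initial point of each arc in turn, with $R_2$ slightly larger than the length
of the arc.
\end{proof}

\subsection{Conditional H\"older stability under convexity}\label{sec:holder}

This subsection is not used later. It shows that Lemma~\ref{lem:carleman} also
yields the stability estimate of \cite[\S2.1]{HKO}, by the standard cut-off
argument.

\begin{proposition}
Suppose that the second fundamental form $\mathrm{II}$ of $\Gamma$ is positive
definite at $x_0\in\Gamma$, and let $0<\kappa<1$. There are $C>0$ and a
neighborhood $\mathcal U$ of $(0,x_0)$ in $(-T,T)\times M$ such that every
$u\in H^2((-T,T)\times M)$ with $\Box u=0$ satisfies
\[
\|u\|_{H^1(\mathcal U)}\le C(b+a^{1-\kappa}b^\kappa).
\]
Here $a=\|u\|_{H^1((-T,T)\times M)}$, and $b$ is the norm of $(u,\p_\nu u)$ in
$(H^{3/2}\times H^{1/2})((-T,T)\times\Gamma)$.
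\end{proposition}

\begin{proof}
Use boundary normal coordinates $(y,x')$ centered at $x_0$, with $y\ge0$ in
$M$, and extend $g$ across $y=0$. Let $G=-dt^2+g$ and
$\varphi=-y+y^2/2-\epsilon(t^2+|x'|^2)$. For $\epsilon=0$ we have
$D^2\varphi=dy^2+\mathrm{II}$ at the origin, so \eqref{eq:convex} holds there
for a small negative $\lambda$. Hence it holds, for some $\epsilon>0$, on a
small closed half-ball $Q\subset\{y\ge0\}$, on which $\varphi<0$ except at the
origin. Choose $c>0$ and a cut-off $\chi$ that equals $1$ on
$Q\cap\{\varphi>-c\}$ and vanishes near the curved face of $Q$. Put
$\mathcal U=Q\cap\{\varphi>-(1-\kappa)c\}$.

By the trace theorem, there is $u_0$ with $\|u_0\|_{H^2(Q)}\le Cb$ that has
the same Cauchy data as $u$ on the flat face. Lemma~\ref{lem:carleman},
applied to the zero extension of $\chi(u-u_0)$, gives
\[
e^{-(1-\kappa)c\mu}\|u-u_0\|_{H^1(\mathcal U)}\le C(b+e^{-c\mu}a),
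\qquad\mu\ge\mu_0 .
\]
Take $e^{c\mu}=e^{c\mu_0}+a/b$, or let $\mu\to\infty$ if $b=0$.
\end{proof}

\section{Redatuming}\label{sec:red}

\subsection{Notation and techniques}

Let $\Omega=\{x\in M:d(x,\Gamma)<r\}$. Every small ball about a point of
$M(\Gamma,r)\setminus\Omega$ contains a ball of comparable radius lying in
$\Omega$, as one sees by moving along an almost shortest curve to $\Gamma$.
Hence $M(\Gamma,r)\setminus\Omega$ has no density points and is a null set
(compare \cite{O}). We identify $L^2(M(\Gamma,r))$ with
$L^2(\Omega)\subset L^2(M)$, and write $\ip{\cdot}{\cdot}_\Gamma$ for the
inner product of $L^2(\Gamma)$.

Let $A$ be the Neumann Laplacian, that is, the self-adjoint operator of the
form $\int_M|\nabla u|^2\,dV$ on $H^1=H^1(M)$. Put
$S(t)=A^{-1/2}\sin(t\sqrt A)$. For $f\in C_0^\infty(\R\times\Gamma)$ we regard
$f(t)$ as the element $v\mapsto\ip{f(t)}{v}_\Gamma$ of the dual $H^{-1}$ of
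$H^1$. Then \eqref{eq:forward} reads $(\p_t^2+A)u^f=f$ and $(\p_t^2+A)w^F=F$,
and
\begin{equation}\label{eq:duhamel}
u^f(t)=\int_{-\infty}^tS(t-s)f(s)\,ds,\qquad
w^F(t)=\int_0^tS(t-s)F(s)\,ds .
\end{equation}
By the spectral theorem, $S(t):H^{-1}\to L^2(M)$ is bounded, locally uniformly
in $t$. Thus $\cL$ is bounded on $L^2$. If $\overline\Gamma$ is compact, then
$L$ is bounded on $L^2$ as well, and it suffices to construct it for smooth
$f$. Time derivatives in \eqref{eq:duhamel} can be put on $f$, and
$Au^f=f-\p_t^2u^f$, so $u^f\in C^\infty(\R;H^1)$.

We work with the following sources and states:
\[
\cH=\{h\in C_0^\infty((-r,r)\times\Gamma):h\text{ is even in }t\},\qquad
Vh=2\,\p_tu^h(0).
\]
By finite speed of propagation, $u^h(t)$ is supported in $M(\Gamma,r')$ for
all $t\le0$, with some $r'<r$. (The usual energy proof uses only that
$\min(d(\cdot,\Gamma),r)$ has gradient at most $1$, so it needs no regularity
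of $g$ outside $\Omega$.) Therefore $Vh$ lies in $L^2(\Omega)$, and it can be
computed by solving the wave equation in the known region.

\begin{lemma}\label{lem:green}
Let $h\in\cH$. Then
\begin{equation}\label{eq:odd}
S(t)Vh=u^h(t)-u^h(-t).
\end{equation}
Moreover, if $z\in C^\infty(\R;H^1)$ and
$(\p_t^2+A)z=f\in C_0^\infty(\R\times\Gamma)$, then
\begin{equation}\label{eq:green}
\ip{z(t)}{Vh}=\int_{-r}^r
\Big(\ip{z(t+s)}{h(s)}_\Gamma-\ip{f(t+s)}{u^h(-|s|)}_\Gamma\Big)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Since $h$ is even, both sides of \eqref{eq:odd} solve the homogeneous equation
with Cauchy data $(0,Vh)$ at $t=0$. For \eqref{eq:green}, put
$Z(s)=z(t+s)+z(t-s)$. By the symmetry of $A$,
\[
\frac{d}{ds}\Big(\ip{Z}{\p_su^h}-\ip{\p_sZ}{u^h}\Big)
=\ip{Z}{h}_\Gamma-\ip{f(t+s)+f(t-s)}{u^h}_\Gamma .
\]
Integrate over $-r<s<0$, and use that $u^h=0$ near $s=-r$, that $Z(0)=2z(t)$,
and that $\p_sZ(0)=0$.
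\end{proof}

\begin{lemma}\label{lem:dense}
The space $V\cH$ is dense in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
Let $\phi\in L^2(\Omega)$ be orthogonal to $V\cH$. For $0<\epsilon<r$, let
$\eta\in C_0^\infty(-\epsilon,\epsilon)$ be even and nonnegative, with
integral $1$. Define
\[
J=\int_\R\eta(t)\cos(t\sqrt A)\,dt,\qquad z(t)=\cos(t\sqrt A)J\phi,\qquad
I=(-r+\epsilon,r-\epsilon).
\]
Then $z\in C^\infty(\R;H^1)$ is even and $(\p_t^2+A)z=0$. Let $h\in\cH$ be
supported in $I\times\Gamma$. Differentiating \eqref{eq:odd} and integrating
against $\eta$ gives $JVh=V(\eta*h)$. Hence
$\ip{z(0)}{Vh}=\ip{\phi}{V(\eta*h)}=0$. By \eqref{eq:green} and the evenness
of $z$, the trace of $z$ vanishes on $I\times\Gamma$.

Glue an open exterior collar $\omega$ to $\Omega\setminus\p M$ along $\Gamma$,
and call the resulting manifold $N$. Extend $g$ smoothly to $N$, and extend
$z$ by zero. Since the trace vanishes,
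$z\in C^\infty(I;H^1_{\mathrm{loc}}(N))$. Functions in $C_0^\infty(N)$
restrict to elements of $H^1$, so $\Delta_gz=\p_t^2z$ weakly in $N$. Elliptic
regularity, applied repeatedly to $z$ and its time derivatives, shows that $z$
is smooth in $I\times N$.

A curve of length less than $r-\epsilon$ from $\Gamma$ to an interior point of
$M$ stays in $\Omega$. It can be pushed off $\p M\setminus\Gamma$, and
prolonged into $\omega$, with an arbitrarily small change of length. Thus
Proposition~\ref{prop:uc} gives $J\phi=z(0)=0$ almost everywhere in
$\{d(\cdot,\Gamma)<r-\epsilon\}$. As $\epsilon\to0$ we have $J\phi\to\phi$ in
$L^2(M)$, and so $\phi=0$.
\end{proof}

Take any sequence that is dense in $\cH$ in the topology of test functions.
Apply the Gram--Schmidt process to its image under the continuous map $V$,
discarding dependent terms. By Lemma~\ref{lem:dense}, this produces sources
$h_j\in\cH$ such that
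\[
e_j=Vh_j,\quad j=1,2,\dots,\quad\text{is an orthonormal basis of }L^2(\Omega).
\]
Only $g|_\Omega$ has been used. The delayed sources $h_j(\cdot-r)$ belong to
$C_0^\infty((0,2T)\times\Gamma)$, so $\Lambda_\Gamma^{2T}$ gives the traces
\[
y_j(t):=u^{h_j}(t)|_\Gamma\qquad\text{for all }t<2T-r .
\]

\subsection{Moving receivers}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Apply \eqref{eq:green} to $z=u^f$ and $h=h_j$. For $0\le t\le2T-r$ we obtain,
with convergence in $L^2(\Omega)$,
\begin{equation}\label{eq:receivers}
u^f(t)|_\Omega=\sum_je_j\int_{-r}^r
\Big(\ip{\Lambda_\Gamma^{2T}f(t+s)}{h_j(s)}_\Gamma
-\ip{f(t+s)}{y_j(-|s|)}_\Gamma\Big)\,ds ,
\end{equation}
where $\Lambda_\Gamma^{2T}f$ is extended by zero to negative times.
\end{proof}

\subsection{Moving sources}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Apply \eqref{eq:green} to the free wave $z(t)=S(t)e_j$ and to $h=h_k$. The
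trace of $z$ is given by \eqref{eq:odd}, and therefore
\begin{equation}\label{eq:matrix}
\sigma_{jk}(t):=\ip{S(t)e_j}{e_k}
=\int_{-r}^r\ip{y_j(t+s)-y_j(-t-s)}{h_k(s)}_\Gamma\,ds .
\end{equation}
For $0\le t\le2T-2r$ both arguments of $y_j$ are less than $2T-r$, so the
right side is given by the data.

Let $\Pi_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$. It
converges strongly to the projection onto $L^2(\Omega)$. By
\eqref{eq:duhamel}, $\Pi_nw^{\Pi_nF}(t)\to w^F(t)|_\Omega$ in $L^2(\Omega)$.
Written out, this says that
\begin{equation}\label{eq:sources}
w^F(t)|_\Omega=\lim_{n\to\infty}\sum_{j,k\le n}e_k
\int_0^t\sigma_{jk}(t-s)\,\ip{F(s)}{e_j}\,ds .
\end{equation}
This completes the proof.
\end{proof}

The resulting procedure has three steps.

\begin{algorithm}\leavevmode
\begin{enumerate}
\item Simulate waves in the known region and orthonormalize, to obtain $h_j$
and $e_j$.
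\item Apply $\Lambda_\Gamma^{2T}$ to the delayed sources $h_j(\cdot-r)$, and
form the matrix \eqref{eq:matrix}.
\item Evaluate \eqref{eq:sources}.
\end{enumerate}
\end{algorithm}

The first step is independent of the measurements. The ill-posedness of the
problem shows in the size of the sources $h_j$, and $n$ acts as a
regularization parameter.

\section{An example}\label{sec:example}

Let $r<T$. Compare the Euclidean intervals $M=[0,\infty)$ and $M=[0,T]$, both
with $\Gamma=\{0\}$. They have the same known region $[0,r]$. They also have
the same map $\Lambda_\Gamma^{2T}$, since an echo from $x=T$ needs time $2T$
to return.

By the method of images, for $t\le2T$ and $x,y<r$, the two waves $u^f(t,x)$
differ by $\int_{-\infty}^{t+x-2T}f(s)\,ds$. The two kernels of $S(t)$ differ
by at least $1/2$ where $x+y>2T-t$. Hence part (i) of Theorem~\ref{thm:main}
fails on every interval longer than $[0,2T-r]$, and part (ii) fails on every
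interval longer than $[0,2T-2r]$. In particular, the restriction $r\le3T/4$ in
(P) cannot be relaxed.

\end{document}
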